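\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathsf{D}}

\title[Prescribed lengths of factorizations over finite class groups]
{Elements of Krull domains with finite class group and prescribed lengths of factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
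\thanks{\textit{Mathematics subject classification.} primary 11R27, 13A05, 13F05; secondary 11B30, 13F20, 20M13}
\thanks{\textit{Key words.} Krull domains, class groups, factorizations, sets of lengths, zero-sum sequences}

\begin{document}

\begin{abstract}
Let $R$ be the ring of integers of a number field, or any Krull domain with infinitely many prime divisors in each class, and let $G$ be its class group. Given integers $1<n_1\le\ldots\le n_k$, we find an element of $R$ with exactly $k$ factorizations, of lengths $n_1,\ldots,n_k$, as soon as $|2G|\ge 16^{n_k}k^5$. This is optimal up to a constant factor in the exponent. We also prove a full converse of the Structure Theorem for Sets of Lengths. If $G$ is finite of rank at least $135N$ and is not a $2$-group, then every almost arithmetical multiprogression in $\N_{\ge2}$ with difference, bound and elasticity at most $N$ is itself a set of lengths. For $2$-groups, rank $300N^2$ suffices. Over a cyclic group of order $n$, the largest $N$ such that all non-empty subsets of $[2,N]$ are sets of lengths has order $\sqrt n$. Finally, we determine the infinite class groups for which every multiset of lengths occurs.
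\end{abstract}

\maketitle

\section{Introduction}

A basic question about a domain without unique factorization is which lengths the factorizations of a single element can have. For rings of integer-valued polynomials there is, in many cases, no restriction at all. Let us say that a domain \emph{realizes} a tuple of integers $1<n_1\le\ldots\le n_k$ if one of its elements has exactly $k$ factorizations, up to order and associates, and $n_1,\ldots,n_k$ are their lengths. Frisch~\cite{Frisch} proved that $\operatorname{Int}(\Z)$ realizes every tuple. Fadinger, Frisch and Windisch~\cite{FFW} proved this for $\operatorname{Int}(V)$, where $V$ is a valuation ring of a global field, and Fadinger and Windisch~\cite{FW} extended it to all discrete valuation rings with finite residue field. The model for these results is a theorem of Kainrath~\cite{Kainrath}: in a Krull domain with infinite class group and prime divisors in all classes, every finite non-empty subset of $\N_{\ge2}$ is a set of lengths. Such a domain even realizes every tuple, unless its class group is the direct sum of an elementary $2$-group and a finite group.

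The subject began, however, with the rings of integers of global fields, and their class groups are finite. Here the system $\LL(G)$ of all sets of lengths depends only on the class group $G$, and two general restrictions on it are known. The elasticity $\max L/\min L$ of a set of lengths $L$ is bounded, and by Geroldinger's Structure Theorem~\cite{Ger88} the set $L$ is periodic apart from bounded initial and final parts. The system itself has been written down only for very small groups; for $C_3^3$ this is recent work of Geroldinger, Hackl and Zhong~\cite{GHZ}. Whether $\LL(G)$ determines $G$ is the Characterization Problem, which Zhong~\cite{Zhong} has solved for homocyclic groups. We are concerned with the following

\begin{problem*}
Which lengths can be prescribed over a finite class group, and how large does the class group have to be?
\end{problem*}

Two earlier results address this problem. Geroldinger, Schmid and Zhong \cite[Theorem 3.7]{GSZ} deduced from Kainrath's theorem that a given finite non-empty subset of $\N_{\ge2}$ belongs to $\LL(G)$ for all but finitely many $G$. They give no bound for the exceptions. Schmid~\cite{Schmid} showed that, for suitable groups, every set of the shape described in the Structure Theorem becomes a set of lengths after a sufficiently large shift.

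Throughout, $R$ is a Krull domain with class group $G$ such that every class contains infinitely many prime divisors. Our first result carries the theorem of \cite{FFW} over to finite class groups, with a threshold of the correct shape in both $k$ and $n_k$ (Theorem~\ref{thm:tuples}).

\begin{theorem*}
If $|2G|\ge16^{n_k}k^5$, then $R$ realizes $(n_1,\ldots,n_k)$. For no $k\ge2$ and $n_k\ge4$ can this bound be replaced by $(2^{n_k}k)^{1/4}/6$.
\end{theorem*}

One cannot write $G$ in place of $2G$. Indeed, we settle the case left out by Kainrath: for infinite $G$, the domain $R$ fails to realize some tuple if and only if $G$ is the direct sum of an elementary $2$-group and a finite $2$-group (Theorem~\ref{thm:infinite}).

For finite $G$, let $\kappa(G)$ be the largest integer $N$ such that every non-empty subset of $[2,N]$ belongs to $\LL(G)$. The following is contained in Theorem~\ref{thm:kappa} and Corollary~\ref{cor:kappa}. All implied constants are absolute.

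\begin{theorem*}
If $|G|\ge2^{11N}$ and $|G|$ is not a power of $2$, then $\kappa(G)\ge N$, and an exponential bound is necessary. Moreover, $\kappa(C_n)\asymp\sqrt n$, while $\kappa(C_n^r)\asymp rn$ for $r\ge2$ and prime powers $n\ge3$.
\end{theorem*}

From short sets of lengths we pass to arbitrarily long ones (Theorem~\ref{thm:converse}). In contrast to \cite{Schmid}, no shift is needed.

\begin{theorem*}
Let $L\subseteq\N_{\ge2}$ be an almost arithmetical multiprogression whose difference, bound and elasticity are at most $N$. Then $L\in\LL(G)$ for every finite abelian group $G$ of rank at least $135N$ that is not a $2$-group, and for every finite abelian $2$-group of rank at least $300N^2$.
\end{theorem*}

The linear dependence is optimal in each of the three parameters. The theorem shows that the two known restrictions are the only ones imposed by finiteness of the class group.

\begin{corollary*}
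A collection of finite non-empty subsets of $\N_{\ge2}$ is contained in $\LL(G)$ for some finite abelian group $G$ if and only if it has bounded elasticity and satisfies the Structure Theorem. In that case it is contained in $\LL(G)$ for every $G$ of sufficiently large rank.
\end{corollary*}

For instance, all sets of lengths of a given number field occur in every quadratic field with sufficiently many ramified primes.

The construction in \cite{FFW} amounts to a family of $2n_1\cdots n_k$ integers whose zero-sum subfamilies correspond to unions of parallel hyperplanes in a grid. We replace the grid by a system of linear equations in only $O(n_k+\log k)$ variables with values in $\{0,1\}$ (Section~\ref{sec:switches}). Elements of order two need a different construction (Section~\ref{sec:two}). The upper bound for cyclic groups comes from a count of zero-sum free sequences that holds in every finite abelian group (Section~\ref{sec:count}). We have not optimized constants, and we do not obtain the order of $\kappa(G)$ for all groups; see Problem~\ref{problem}.

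\section{Preliminaries}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, $C_n$ for a cyclic group of order $n$, and $2G=\{2g\mid g\in G\}$. A non-trivial finite abelian group is isomorphic to $C_{m_1}\oplus\ldots\oplus C_{m_r}$ with $1<m_1\mid\ldots\mid m_r$, and $r$ is its \emph{rank}. Our general reference is \cite{GHK}.\\

\textbf{Zero-sum families.} Let $(g_t)_{t\in T}$ be a finite family in an abelian group. For $X\subseteq T$ put $\sigma(X)=\sum_{t\in X}g_t$, and call $X$ a \emph{zero-sum set} if $\sigma(X)=0$. An \emph{atom} is a minimal non-empty zero-sum set. Every zero-sum set is a disjoint union of atoms. If $\sigma(T)=0$, we speak of a \emph{zero-sum family}. A \emph{decomposition} is then a partition of $T$ into atoms, and its \emph{length} is the number of parts. The lengths of all decompositions form the \emph{set of lengths} of the family, and $\LL(G)$ consists of the sets of lengths of all zero-sum families in $G$.

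Clearly $\LL(G')\subseteq\LL(G)$ for subgroups $G'\subseteq G$. By taking disjoint unions of families and adding zero terms, we see that
\begin{equation}\label{eq:sum}
y+L_1+L_2\in\LL(G_1\oplus G_2)\quad\text{for all }y\in\N_0,\ L_1\in\LL(G_1),\ L_2\in\LL(G_2).
\end{equation}

\textbf{Krull domains.} Our assumption on $R$ holds for rings of integers in global fields \cite{GHK} and for polynomial rings over Krull domains \cite{FW2}. Factorizations are always counted up to order and associates.

Given a zero-sum family $(g_t)_{t\in T}$ in $G$, choose a prime divisor $P_t$ in each class $g_t$. Then $\sum_tP_t$ is the divisor of some $a\in R$, and every non-zero element of $R$ arises in this way. Each decomposition of $T$ gives a factorization of $a$ of the same length, and each factorization comes from a decomposition. If the $P_t$ are distinct, this correspondence is bijective. In particular, $\LL(G)$ is the system of sets of lengths of $R$. This last statement needs only one prime divisor in each class.\\

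\textbf{The Davenport constant.} For finite $G\ne0$, the largest size of an atom is denoted by $\DD(G)$. We use the following standard facts \cite[Chapters 3 and 5]{GHK}. One has $\DD(G)\le|G|$, and $\DD(G)=1+\sum_i(m_i-1)$ if $G$ is a $p$-group or has rank at most two. Consecutive elements of a set $L\in\LL(G)$ differ by at most $\DD(G)$, and
\begin{equation}\label{eq:elasticity}
\max L\le\tfrac12\DD(G)\min L.
\end{equation}

\textbf{The Structure Theorem.} Let $d\in\N$ and $M\in\N_0$. A finite set $L\subseteq\Z$ is an \emph{almost arithmetical multiprogression} (AAMP) with \emph{difference} $d$ and \emph{bound} $M$ if there are a set $E\subseteq\Z$ with $E+d=E$ and elements $y\le y'$ of $L$ such that
\[E\cap[y,y']\ \subseteq\ L\ \subseteq\ E\cap[y-M,y'+M].\]
The Structure Theorem \cite[Theorem 4.4.11]{GHK} states that for every finite $G$ there is an $N$ such that all members of $\LL(G)$ are AAMPs with difference and bound at most $N$.

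\section{Switches}\label{sec:switches}

In this section we construct families in which every decomposition has two distinguished atoms. The choice of these two decides how many atoms of size two are left over.

\begin{notation}
A \emph{switch} is a zero-sum family $(g_t)_{t\in T}$ together with distinct indices $u,v\in T$ and a set $K\subseteq T\setminus\{u,v\}$ such that the following hold.
\begin{itemize}
\item[(S1)] The terms indexed by $K$ take $2s$ distinct values $\pm e_1,\ldots,\pm e_s$, where $s\ge0$, and both $e_i$ and $-e_i$ occur $M_i$ times. We put $M=\sum_iM_i$. A \emph{pair} is a set of two indices in $K$ with opposite terms.
\item[(S2)] Every atom containing neither $u$ nor $v$ is a pair.
\item[(S3)] Some atom containing $u$ but not $v$ is disjoint from $K$.
\end{itemize}
An atom containing $u$ but not $v$ is called a \emph{position}. By (S2), a zero-sum set containing $u$ but not $v$ is a position if and only if it contains no pair.
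\end{notation}

\begin{lemma}\label{lem:switch}
Every decomposition of a switch contains exactly one position $X$, and its length is $M+2-|X\cap K|$. Every position belongs to a decomposition, which is unique if all $M_i$ equal $1$.
\end{lemma}

\begin{proof}
Suppose that one atom of a decomposition contains both $u$ and $v$. The other atoms are pairs, so this atom contains $T\setminus K$. It then properly contains the atom of (S3), which is impossible. Hence a decomposition consists of a position $X$, an atom $X'$ containing $v$, and pairs.

Neither $X$ nor $X'$ contains a pair. So if $X\cap K$ has $c_i$ indices with terms in $\{e_i,-e_i\}$, these terms are all equal, and the decomposition has exactly $M_i-c_i$ pairs with terms $\pm e_i$. This gives the length. If all $M_i=1$, it also shows that $X$ determines the decomposition. Finally, the complement of any position is a zero-sum set and hence a disjoint union of atoms.
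\end{proof}

It is convenient to describe a family by linear forms. We regard the indices as variables and identify a subset $X$ with the assignment that gives the value $1$ to its members and $0$ to all other variables. The coordinates of $\sigma(X)$ are then linear forms in the variables, and the term $g_t$ is the vector of the coefficients of $t$.

The next construction stores the prescribed multiplicities in a table of binary digits, and the number of variables is proportional to the number of its rows and columns. This way of saving is familiar from the circuit constructions of Lupanov and Nechiporuk; see~\cite{Jukna}.

\begin{proposition}\label{prop:table}
Let $1<n_1\le\ldots\le n_k$. For some $d$ there is a zero-sum family $(g_t)_{t\in T}$ in $\Z^d$ such that
\begin{itemize}
\item[(i)] $|T|\le4n_k+5\log_2k$,
\item[(ii)] there are exactly $k$ decompositions, and their lengths are $n_1,\ldots,n_k$,
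\item[(iii)] every non-zero vector $\sigma(X)$ has a coordinate in $\{\pm1,\pm2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $m=n_k-1$ and $b=\lfloor\log_2k\rfloor+1$. For $i\in[1,m]$ let $f(i)$ be the number of entries of the tuple equal to $n_k+1-i$. Then $f(1)\ge1$ and $f(i)<2^b$. For $j\in[1,b]$ let $I_j$ be the set of all $i\in[1,m]$ such that $2^{j-1}$ does not occur in the binary expansion of $f(i)$.

The variables are $u$ and $v$, together with
\[z_i\ (i\le m),\qquad y_i,\alpha_i,\beta_i\ (i<m),\qquad z'_j,s_j\ (j\le b),\qquad y'_j,w_j,w'_j\ (j<b),\]
where all indices start at $1$. Their number is $4m+5b-4$, which gives (i). We abbreviate $y_0=y'_0=u$ and $y_m=y'_b=v$, and take the forms
\begin{align}
&z_i+y_i-y_{i-1}-v &&(1\le i\le m),\label{f:row}\\
&z'_j+y'_j-y'_{j-1}-v &&(1\le j\le b),\label{f:col}\\
&w_j+w'_j-y'_j-v &&(1\le j<b),\label{f:free}\\
&y_i+\alpha_i-\beta_i-v &&(1\le i<m),\label{f:count}\\
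&s_j+z'_j+\sum_{i\in I_j}z_i-u-(|I_j|+1)v &&(1\le j\le b).\label{f:table}
\end{align}
All of them vanish when all variables equal $1$, so $\sigma(T)=0$. The set $K$ of all $\alpha_i$ and $\beta_i$ satisfies (S1) with $M_i=1$ and $M=n_k-2$.

We determine the zero-sum sets with $v=0$. The forms \eqref{f:row} vanish if and only if
\[u=y_0\ge y_1\ge\ldots\ge y_m=0\quad\text{and}\quad z_i=y_{i-1}-y_i\ \text{ for all }i.\]
The same holds for \eqref{f:col} and the primed variables. If $u=0$, it follows that all variables outside $K$ vanish and that $\alpha_i=\beta_i$ for all $i$. This proves (S2).

Now let $u=1$. A solution of \eqref{f:row} and \eqref{f:col} is given by the unique indices $i$ and $j$ with $z_i=z'_j=1$. It has $y_h=1$ exactly for $h<i$, and $y'_h=1$ exactly for $h<j$. The forms \eqref{f:table} vanish for some choice of the $s_h\in\{0,1\}$ if and only if $i\notin I_j$, and that choice is then unique. By \eqref{f:free}, exactly one of $w_h,w'_h$ equals $1$ for $h<j$, and both vanish for $h\ge j$. This leaves $2^{j-1}$ possibilities. By \eqref{f:count}, we have $(\alpha_h,\beta_h)=(0,1)$ for $h<i$ and $\alpha_h=\beta_h$ for $h\ge i$. The set is a position if and only if $\alpha_h=\beta_h=0$ for all $h\ge i$. So the number of positions $X$ with $|X\cap K|=i-1$ is
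\[\sum_{j\,:\,i\notin I_j}2^{j-1}=f(i).\]
For $i=1$ this proves (S3), and Lemma~\ref{lem:switch} gives (ii).

For (iii) we may assume that $v=0$, since $\sigma(T\setminus X)=-\sigma(X)$. The forms \eqref{f:row}--\eqref{f:count} then have values in $[-1,2]$. If they all vanish, then $\sum_iz_i=u$, so the forms \eqref{f:table} also have values in $[-1,2]$.
\end{proof}

As in \cite{Kainrath} and \cite{FFW}, unwanted zero-sums are avoided by a generic choice. In a finite group we make this choice by counting.

\begin{lemma}\label{lem:generic}
Let $(g_t)_{t\in T}$ be a family in $\Z^d$ satisfying condition (iii) of Proposition~\ref{prop:table}, and let $G$ be an abelian group with $|2G|\ge2^{|T|}$. Then some family in $G$ indexed by $T$ has exactly the same zero-sum sets.
\end{lemma}

\begin{proof}
Choose a set $S\subseteq G$ of size $2^{|T|}$ on which multiplication by $2$ is injective. Define a homomorphism $\varphi\colon\Z^d\to G$ by sending the unit vectors to independent, uniformly distributed elements of $S$. Suppose that $x\in\Z^d$ has $x_i\in\{\pm1,\pm2\}$. Given the images of the other unit vectors, at most one image of the $i$-th leads to $\varphi(x)=0$. So this event has probability at most $2^{-|T|}$. There are fewer than $2^{|T|}$ non-zero vectors $\sigma(X)$, and hence some $\varphi$ vanishes on none of them. Take the family $(\varphi(g_t))_{t\in T}$.
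\end{proof}

The following two switches make better use of elements of large order.

\begin{proposition}\label{prop:orders}
Let $G=C_{m_1}\oplus\ldots\oplus C_{m_r}$ with $1<m_1\mid\ldots\mid m_r$, and let $L\subseteq\N_{\ge2}$ have maximum $N$. Then $L\in\LL(G)$ in each of the following cases:
\begin{itemize}
\item[(1)] $m_r\ge2N^2$.
\item[(2)] $\sum_{i=1}^{r-1}(m_i-2)\ge4N$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $M=N-2$. By Lemma~\ref{lem:switch} it suffices to find a switch with this $M$ in which $|X\cap K|$ runs through the numbers $N-\ell$, $\ell\in L$, as $X$ runs through the positions. Condition (S3) is then the case $\ell=N$.

(1) We work in $\Z/m_r\Z$. Let $K$ index $M$ terms $1$ and $M$ terms $-1$. For every $\ell\in L$ take an index $z_\ell$ with term $(M+1)+(N-\ell)$. Give $u$ the term $-(M+1)$, and give $v$ the term that makes the total sum zero. For a set not containing $v$, the sum of these integers has absolute value less than $2N^2$. So it vanishes modulo $m_r$ only if it vanishes in $\Z$.

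The terms in $K$ contribute a number in $[-M,M]$. Hence a zero-sum set without $u$ and $v$ contains no $z_\ell$, which gives (S2). For the same reason a position contains exactly one $z_\ell$. It consists of $u$, $z_\ell$ and $N-\ell$ indices with term $-1$, and every $\ell\in L$ occurs.

(2) Divide the cyclic factors into two collections according to the parity of their index. The sum of the numbers $m_i-2$ over $i=r-1,r-3,\ldots$ is at least $2N$, and hence so is the sum over $i=r,r-2,\ldots$. In one collection choose factors of orders $\mu_1,\ldots,\mu_h$ and a partition $L=L_1\cup\ldots\cup L_h$ with $1\le|L_j|\le\mu_j-2$. In the other choose factors of orders $\nu_1,\ldots,\nu_s$ and integers $1\le M_i\le(\nu_i-1)/2$ with sum $M$. For $\ell\in L$ choose integers $c_i(\ell)\in[0,M_i]$ with $\sum_ic_i(\ell)=N-\ell$.

Take variables $u=y_0,y_1,\ldots,y_h=v$, variables $z_\ell$ for $\ell\in L$, and variables $\alpha_{ia},\beta_{ia}$ for $i\in[1,s]$ and $a\in[1,M_i]$. The last ones form $K$. The forms are
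\begin{align*}
&\sum_{\ell\in L_j}(z_\ell-v)+y_j-y_{j-1}\pmod{\mu_j}&&(1\le j\le h),\\
&\sum_{\ell\in L}c_i(\ell)(z_\ell-v)+\sum_{a=1}^{M_i}(\alpha_{ia}-\beta_{ia})\pmod{\nu_i}&&(1\le i\le s).
\end{align*}
They define a zero-sum family satisfying (S1). Consider a zero-sum set with $v=0$. The forms of the first kind have integer values in $[-1,\mu_j-1]$, so they vanish in $\Z$. This means that $\sum_\ell z_\ell=u$, and each such choice of $u$ and the $z_\ell$ has exactly one extension to the $y_j$. The forms of the second kind now have values in $[-M_i,2M_i]$, so they vanish in $\Z$ as well. For $u=0$ we obtain (S2). The positions with $z_\ell=1$ are obtained by taking, for every $i$, none of the $\alpha_{ia}$ and $c_i(\ell)$ of the $\beta_{ia}$.
\end{proof}

\section{Elements of order two}\label{sec:two}

Over an elementary $2$-group the zero-sum sets are closed under symmetric difference, so the inequalities used in Section~\ref{sec:switches} are not available. We use subspaces instead.

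\begin{notation}\label{not:binary}
Let $V$ be a finite vector space over $\F_2$ with subspaces $V_1,\ldots,V_M$, and put
\[z(x)=|\{j\in[1,M]\mid x\in V_j\}|\qquad(x\in V).\]
Let $Y$ be a subset of the dual space $V^*$ containing $0$, a basis, and the sum of any two elements of this basis. Let $T$ be the disjoint union of the \emph{blocks} $Y,T_1,\ldots,T_M$, where $|T_j|=1+\operatorname{codim}V_j$. We attach a linear form $\lambda_t\in V^*$ to every $t\in T$. For $y\in Y$ it is $y$ itself, and the forms attached to $T_j$ are $0$ and a basis of the annihilator of $V_j$. Put $S_x=\{t\in T\mid\lambda_t(x)=1\}$.

We identify subsets of $T$ with vectors in $\F_2^T$. Let $\mathcal C$ be the subspace spanned by the blocks and the sets $S_x$. Each member of $\mathcal C$ is the sum of some $S_x$ and a union of blocks. On $Y$ its characteristic function is $y\mapsto y(x)$ or $y\mapsto y(x)+1$. So $x$ is uniquely determined, and we call it the \emph{type} of the set.
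\end{notation}

\begin{lemma}\label{lem:types}
Let $\Omega\subseteq V\setminus\{0\}$. In each of the following cases there is a family in $G$, indexed by $T$, whose zero-sum sets are the members of $\mathcal C$ with type in $\Omega\cup\{0\}$:
\begin{itemize}
\item[(1)] $\Omega=V\setminus\{0\}$ and $G=C_2^{|T|}$.
\item[(2)] $Y=V^*$ and $G=C_2^{|T|}\oplus C_p$ for an odd prime $p$.
\end{itemize}
In both cases the terms outside $Y$ lie in $C_2^{|T|}$.
\end{lemma}

\begin{proof}
For (1), take the images of the unit vectors in $\F_2^T/\mathcal C$ and embed this group in $C_2^{|T|}$.

For (2), we add a coordinate in $\Z/p\Z$ to this family. Define $b\colon V\to\Z/p\Z$ to be $0$ on $\Omega\cup\{0\}$ and $1$ elsewhere. The product of the matrix $((-1)^{y(x)})_{x\in V,\,y\in V^*}$ with its transpose is $|V|$ times the identity, so the matrix is invertible modulo $p$. Hence there are $a_y\in\Z/p\Z$ with $\sum_ya_y(-1)^{y(x)}=b(x)$ for all $x$. Let the new coordinate be $a_y$ at $y\in Y$ and $0$ outside $Y$. Its sum over a set of type $x$ is $(b(0)\pm b(x))/2$, which vanishes exactly for $x\in\Omega\cup\{0\}$.
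\end{proof}

\begin{lemma}\label{lem:binary}
Take a family as in Lemma~\ref{lem:types}, and suppose that $z(x)<M$ for all $x\in\Omega$. Then the blocks form a decomposition of length $M+1$. Every other decomposition consists of two atoms of the same type $x\in\Omega$ and the $z(x)$ blocks $T_j$ with $x\in V_j$. Every $x\in\Omega$ occurs in this way.
\end{lemma}

\begin{proof}
Say that a set \emph{cuts} a block if it meets the block without containing it. A set of type $x$ cuts $Y$ if and only if $x\ne0$, and it cuts $T_j$ if and only if $x\notin V_j$. If $x$ and $x'$ are distinct and non-zero, then $y\mapsto(y(x),y(x'))$ maps $Y$ onto $\F_2^2$, by the choice of $Y$. So any two sets of types $x$ and $x'$ intersect. Furthermore, a set of type $x\ne0$ meets $Y$ in one of two complementary non-empty subsets.

If all atoms of a decomposition have type $0$, they are unions of blocks and hence blocks. Otherwise, by the previous paragraph, exactly two atoms have non-zero type, and they have the same type $x$. The remaining atoms are blocks. The two atoms cut every $T_j$ with $x\notin V_j$. By minimality they contain no other $T_j$, so they do not meet any. This proves the second assertion.

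The partition into blocks can be refined to a decomposition. An atom of type $x\in\Omega$ meets both $Y$ and some $T_j$, because $z(x)<M$. So there is no such atom in the refinement, and the blocks are atoms. Finally, for $x\in\Omega$ refine $\{S_x,T\setminus S_x\}$ to a decomposition. It does not consist of the blocks, and a set of non-zero type $x'\ne x$ meets both $S_x$ and $T\setminus S_x$. So its two atoms of non-zero type have type $x$.
\end{proof}

\begin{proposition}\label{prop:binary}
Let $p$ be an odd prime.
\begin{itemize}
\item[(1)] Every non-empty $L\subseteq[2,N]$ belongs to $\LL(C_2^{2N^2})$.
\item[(2)] Every non-empty $L\subseteq[2,N]$ belongs to $\LL(C_2^{4N}\oplus C_p)$.
\item[(3)] If $G$ contains $C_p$ and an infinite elementary $2$-group, then $R$ realizes every tuple.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\ell_0>\ell_1>\ldots>\ell_e$ be the elements of $L$, and put $M=\ell_0-1$. Let $V$ have a basis $x_1,\ldots,x_e$, and let $V_j$ be spanned by those $x_i$ with $j\le\ell_i-2$. If $x_i$ is the last basis vector occurring in $x\ne0$, then $z(x)=\ell_i-2<M$. With $\Omega=V\setminus\{0\}$, Lemma~\ref{lem:binary} shows that the set of lengths is $L$. For the smallest admissible $Y$ we have $|T|\le(e+1)^2+M(e+1)\le2N^2$.

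(2) and (3). Let $1<n_1\le\ldots\le n_k$ be the elements of $L$ in case (2), and the given tuple in case (3). Put $M=n_k-1$ and choose $e$ with $2^{e-1}\le M<2^e$. Put $w_i=2^{i-1}$ for $i<e$ and $w_e=M+1-2^{e-1}$. These numbers add up to $M$, and their subset sums fill $[0,M]$.

Let $V=\F_2^e$ in case (2) and $V=\F_2^{e+k}$ in case (3), and let $Y=V^*$. For every $i\le e$, let $w_i$ of the subspaces $V_j$ be the $i$-th coordinate hyperplane. We can then choose a set $\Omega$ of $k-1$ distinct vectors at which $z$ takes the values $n_1-2,\ldots,n_{k-1}-2$. These values are less than $M$, so the vectors are non-zero and Lemma~\ref{lem:binary} applies. In case (2) we have $|T|=2^e+2M\le4N$, and we are done.

In case (3), the two terms of each $T_j$ have sum zero in an elementary $2$-group, so they are equal. We assign the same prime divisor to both, and distinct prime divisors otherwise. Two decompositions that belong to the same $x\in\Omega$ differ only by exchanging the two indices of some blocks $T_j$, so they give the same factorization. The decomposition into blocks and the decompositions for different $x\in\Omega$ induce different partitions of $Y$, so they give different factorizations. There are thus exactly $k$ factorizations, of lengths $n_1,\ldots,n_k$.
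\end{proof}

\section{Counting zero-sum free sequences}\label{sec:count}

A \emph{sequence} over $G$ is a finite multiset $S$ of elements of $G$. We write $\Sigma(S)$ for the set of sums of its non-empty subsequences, and call $S$ \emph{zero-sum free} if $0\notin\Sigma(S)$. Szemer\'edi and Vu~\cite{SV} showed that the number of zero-sum free subsets of a group of prime order $n$ is exponential in $\sqrt n$, and they determined the constant. We need an upper bound of this kind for sequences, in arbitrary groups. The proof combines the translation function of Erd\H os and Heilbronn~\cite{EH} with an encoding in the manner of Kleitman and Winston~\cite{KW}.

\begin{fact}\label{fact:sums}
Let $S$ be a zero-sum free sequence over an abelian group.
\begin{itemize}
\item[(i)] If the terms of $S$ are distinct, then $|\Sigma(S)|\ge|S|^2/9$.
\item[(ii)] If $S_1,\ldots,S_h$ are disjoint subsequences of $S$, then $|\Sigma(S)|\ge\sum_i|\Sigma(S_i)|$.
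\end{itemize}
\end{fact}

\begin{proof}
Part (i) is due to Olson~\cite{Olson}. Part (ii) is a standard consequence of the Kemperman--Scherk theorem; see \cite[Section 5.3]{GHK}.
\end{proof}

\begin{lemma}\label{lem:periods}
Let $H$ be a finite abelian group, $\delta>0$, and $A\subseteq H$ with $|A|\ge4\delta$ and $|H\setminus A|\ge4\delta$. If the set
\[P=\{h\in H\mid|(A+h)\setminus A|\le\delta\}\]
generates $H$, then $|P|\le32\delta$.
\end{lemma}

\begin{proof}
The number $|(A+h)\setminus A|$ is half the size of the symmetric difference of $A$ and $A+h$. As a function of $h$ it is therefore even and subadditive, and it does not change when $A$ is replaced by its complement. So we may assume that $|A|\le|H|/2$.

Put $j=\lfloor|A|/(4\delta)\rfloor\ge|A|/(8\delta)$, and let $B$ be the ball of radius $j$ around $0$ in the Cayley graph of $H$ with respect to $P$. Every $h\in B$ satisfies $|A\cap(A+h)|\ge3|A|/4$. Since $\sum_{h\in H}|A\cap(A+h)|=|A|^2$, we get $|B|\le4|A|/3<|H|$. The graph is connected, so for each $i\ge0$ with $3i<j$ there is a vertex $x_i$ at distance $3i$ from $0$. The sets $x_i+P$ are disjoint subsets of $B$. Hence $j|P|/3\le4|A|/3$, and $|P|\le32\delta$.
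\end{proof}

\begin{proposition}\label{prop:count}
There is an absolute constant $C$ such that an abelian group $G$ of order $n$ has at most $\exp(C\sqrt n)$ zero-sum free sequences.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Let $F(t)$ be the number of zero-sum free subsets of $G$ of size $t$. By Fact~\ref{fact:sums}, $F(t)=0$ for $t>3\sqrt n$. For $t<\sqrt n/\log n$ we have $F(t)\le n^t\le\exp(\sqrt n)$.

\textbf{Step 1.} We claim that there is an absolute constant $c\ge100$ such that
\begin{equation}\label{eq:recursion}
F(t)\le F(\lfloor t/2\rfloor)\,(cn/t^2)^t\qquad\text{for }\sqrt n/\log n\le t\le3\sqrt n.
\end{equation}
Let $S$ be a zero-sum free set of size $t$, and put $\delta=8n/t$ and $s=\lceil6\sqrt\delta\,\rceil$. Starting from $Q=S$, we remove elements from $Q$ in rounds.

At the start of a round, let $H$ be the subgroup generated by $Q$, and move $s$ elements of $Q$ into a new set $S_0$. Write $A=\Sigma(S_0)\cup\{0\}\subseteq H$. As long as some $g\in Q$ satisfies $|(A+g)\setminus A|>\delta$, move $g$ from $Q$ to $S_0$ and update $A$. When no such $g$ is left, stop if $Q$ still generates $H$, and start a new round otherwise.

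Each move after the first $s$ increases $|A|$ by more than $\delta$, so a round removes at most $s+|H|/\delta$ elements. The order of $H$ is at least halved from one round to the next. So the total number of removed elements is at most
\[(1+\log_2n)s+2n/\delta=O\bigl(n^{1/4}(\log n)^{3/2}\bigr)+t/4\le t/2.\]
In particular, the procedure never runs out of elements, and it ends with $|Q|\ge t/2$.

Consider the final $H$, $S_0$, $A$ and $Q$. Fact~\ref{fact:sums} gives $|A|\ge s^2/9\ge4\delta$. As $S$ is zero-sum free, $H\setminus A$ contains $-\Sigma(Q)$, whose size is at least $t^2/36\ge4\delta$. The set $P$ of Lemma~\ref{lem:periods} contains $Q$ and so generates $H$. Therefore $|P|\le256n/t$.

Choose $Q'\subseteq Q$ of size $\lceil t/2\rceil$. Then $S$ is determined by the following data:
\begin{itemize}
\item the zero-sum free set $S\setminus Q'$, with at most $F(\lfloor t/2\rfloor)$ possibilities;
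\item its subset $S_0$, with at most $2^t$ possibilities;
\item the subgroup $H$, with at most $n^{\log_2n}\le2^t$ possibilities;
\item the subset $Q'$ of $P$, where $P$ depends only on $S_0$ and $H$.
\end{itemize}
By the estimate $\binom ab\le(3a/b)^b$, there are at most $(1536n/t^2)^t$ possibilities for $Q'$. This proves \eqref{eq:recursion}.

\textbf{Step 2.} The function $x\mapsto x\log(cn/x^2)$ is positive and increasing on $(0,3\sqrt n\,]$. Iterating \eqref{eq:recursion}, we obtain for all $t$
\[F(t)\le\exp\Bigl(\sqrt n+\sum_{i\ge0}\frac{3\sqrt n}{2^i}\log\frac{4^ic}{9}\Bigr).\]
So there are $\exp(O(\sqrt n))$ zero-sum free subsets.

\textbf{Step 3.} Consider a zero-sum free sequence whose underlying set $S$ has size $t$, and let $v_1\ge\ldots\ge v_t$ be the multiplicities. The sequence contains $v_i$ disjoint copies of a set of size $i$. By Fact~\ref{fact:sums}, $v_ii^2/9\le n$. Hence
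\[v_1\cdots v_t\le\Bigl(\frac{(3\sqrt n)^t}{t!}\Bigr)^2\le B:=\exp(6\sqrt n).\]
The number of maps $v\colon S\to\N$ whose values have product at most $B$ does not exceed
\[B^2\sum_{v\colon S\to\N}\ \prod_{g\in S}v(g)^{-2}=B^2\zeta(2)^t\le B^22^{3\sqrt n}.\]
Together with Step 2, this completes the proof.
\end{proof}

\section{Lengths of factorizations in Krull domains}

\begin{theorem}\label{thm:tuples}
Let $R$ be a Krull domain with class group $G$ and infinitely many prime divisors in each class.
\begin{itemize}
\item[(1)] If $1<n_1\le\ldots\le n_k$ and $|2G|\ge16^{n_k}k^5$, then $R$ realizes $(n_1,\ldots,n_k)$.
\item[(2)] For all $k\ge2$ and $N\ge4$ there is a group $G_0$ of odd order at least $(2^Nk)^{1/4}/6$ such that $R$ does not realize the $k$-tuple $(2,\ldots,2,N)$ if $G\cong G_0$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:generic} to the family of Proposition~\ref{prop:table}, and choose distinct prime divisors in the resulting classes.

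(2) Put $\mu=\max\{N,\log_4k\}$, and suppose that $G\ne0$ is finite and that $a\in R$ realizes the tuple. Since $a$ is a product of two irreducibles, it has at most $2\DD(G)$ prime divisors, counted with multiplicity. So it has at most $4^{\DD(G)}$ non-associated divisors, and $k\le4^{\DD(G)}$. By \eqref{eq:elasticity} we also have $N\le\DD(G)$. Thus $\DD(G)\ge\mu$.

Now let $r\ge1$ be maximal with $2r+1<\mu$, and let $G_0=C_3^r$. Then $\DD(G_0)<\mu$. From $2r+3\ge\mu\ge(N+\log_2k)/3$ and $3^{1/6}>2^{1/4}$ we obtain $3^r\ge(2^Nk)^{1/4}/6$.
\end{proof}

The next proof uses a $2$-adic argument of the kind known from divisibility theorems for the weights of codes; compare \cite{McEliece}.

\begin{theorem}\label{thm:infinite}
Let $R$ be a Krull domain with class group $G$ and infinitely many prime divisors in each class. Then $R$ realizes every tuple if and only if $G$ is infinite and is not the direct sum of an elementary $2$-group and a finite $2$-group.
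\end{theorem}

\begin{proof}
If $G$ is finite, the elasticity is bounded and some tuple is not realized. If $2G$ is infinite, Theorem~\ref{thm:tuples} applies. So let $G$ be infinite and $2G$ finite. Then $G$ has finite exponent and is a direct sum of cyclic groups. Hence $G=E\oplus H$ with an infinite elementary $2$-group $E$ and a finite group $H$. If $h=|H|$ has an odd prime factor, Proposition~\ref{prop:binary}(3) applies.

Suppose now that $h$ is a power of $2$. Let $a\in R$ have exactly $k$ factorizations, all of length $2$, where $k$ is even. It suffices to show that $k$ is bounded in terms of $h$. Let $\nu$ be the number of non-associated divisors of $a$. Every divisor other than the two trivial ones is irreducible with an irreducible cofactor, and at most one factorization has two associated factors. So $\nu\in\{2k+1,2k+2\}$, and $4\nmid\nu$.

Let $\sum_tv_tP_t$ be the divisor of $a$, with distinct $P_t$ and $v_t\ge1$, and let $g_t$ be the class of $P_t$. The classes $2g_t$ lie in $H$, and any $h$ elements of $H$ have a non-empty zero-sum subsequence. Since $a$ is not a product of three non-units, $\sum_t\lfloor v_t/2\rfloor<3h$. For $v\ge2$ we have $v+1\le4^{\lfloor v/2\rfloor}$. So there are at most $4^{3h}$ ways to choose the exponents of a divisor of $a$ at those $P_t$ with $v_t\ge2$.

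Fix one such choice, and let $\nu'$ be the number of divisors of $a$ that extend it. Put $I=\{t\mid v_t=1\}$ and write $g_t=(e_t,c_t)\in E\oplus H$. Let $d$ be the dimension of the kernel of the linear map $\F_2^I\to E$, $x\mapsto\sum_tx_te_t$. Then $\nu'$ counts the vectors $x$ in a certain fibre $A$ of this map for which $\sum_{x_t=1}c_t$ equals a certain $c\in H$. The fibre is empty or an affine space of dimension $d$. In particular,
\begin{equation}\label{eq:kbound}
2k<\nu\le4^{3h}2^d.
\end{equation}
Summing over the characters $\chi$ of $H$, we obtain
\begin{align*}
h\nu'&=\sum_\chi\chi(-c)\sum_{x\in A}\ \prod_{x_t=1}\chi(c_t)\\
&=\sum_\chi\chi(-c)\sum_{J\subseteq I}|\{x\in A\mid x_t=1\text{ for all }t\in J\}|\prod_{t\in J}(\chi(c_t)-1).
\end{align*}
Extend the $2$-adic valuation $\mathsf v$, with $\mathsf v(2)=1$, to the field of $h$-th roots of unity. Then $\mathsf v(\chi(c_t)-1)\ge1/h$. The cardinality in the last line is zero or a power of $2$ that is at least $2^{d-|J|}$. So every summand has valuation at least
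\[|J|/h+\max\{0,d-|J|\}\ge d/h.\]
Adding up over all choices, we get $\mathsf v(h\nu)\ge d/h$. As $4\nmid\nu$, it follows that $d\le h(1+\log_2h)$. Now \eqref{eq:kbound} bounds $k$.
\end{proof}

\begin{remark}
Let $D$ be a Krull domain all of whose height-one primes have infinite index. Then $\operatorname{Int}(D)=D[X]$, and it is noted in \cite{FW} that this ring may fail to realize some tuples even if the class group of $D$ is infinite. Since $D[X]$ has the same class group as $D$, Theorem~\ref{thm:infinite} says exactly when this happens.
\end{remark}

\begin{theorem}\label{thm:kappa}
Let $G=C_{m_1}\oplus\ldots\oplus C_{m_r}$ with $r\ge1$ and $1<m_1\mid\ldots\mid m_r$, and let $N\ge2$.
\begin{itemize}
\item[(1)] If $|G|\ge2^{11N}$ and $G$ is not a $2$-group, then $\kappa(G)\ge N$. The same holds for every $G$ with $|G|\ge2^{2N^2+7N}$.
\item[(2)] With an absolute constant $C$,
\[\max\Bigl\{\Bigl\lfloor\sqrt{m_r/2}\Bigr\rfloor,\ \Bigl\lfloor\frac14\sum_{i=1}^{r-1}(m_i-2)\Bigr\rfloor\Bigr\}\le\kappa(G)\le\min\bigl\{\DD(G),\,C\sqrt{|G|}\bigr\}.\]
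\end{itemize}
\end{theorem}

\begin{proof}
(1) We have $16^NN^5\le2^{7N}$. So if $|2G|\ge2^{7N}$, the assertion follows from Proposition~\ref{prop:table} and Lemma~\ref{lem:generic}. Otherwise the kernel of multiplication by $2$ has order greater than $2^{-7N}|G|$. Then $G$ contains $C_2^{4N}\oplus C_p$ for an odd prime $p$ in the first case, and $C_2^{2N^2}$ in the second. Now apply Proposition~\ref{prop:binary}.

(2) The lower bound is Proposition~\ref{prop:orders}. Applying \eqref{eq:elasticity} to the set $\{2,\kappa(G)\}$ gives $\kappa(G)\le\DD(G)$. A family whose set of lengths contains $2$ is a union of two atoms. The terms of an atom are obtained from a zero-sum free sequence by appending the negative of its sum. By Proposition~\ref{prop:count}, at most $\exp(O(\sqrt{|G|}))$ members of $\LL(G)$ contain $2$. On the other hand, at least $2^{\kappa(G)-2}$ members do.
\end{proof}

\begin{corollary}\label{cor:kappa}
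With absolute implied constants, the following hold.
\begin{itemize}
\item[(1)] $\kappa(C_n)\asymp\sqrt n$ for $n\ge2$.
\item[(2)] $\kappa(C_n^r)\asymp rn$ for $n\ge3$ and $r\ge2$, provided that $n$ is a prime power or $r=2$.
\item[(3)] Let $h(N)$ be the least integer such that $\kappa(G)\ge N$ whenever $|G|$ is at least $h(N)$ and not a power of $2$. Then $\log h(N)\asymp N$ for $N\ge4$.
\end{itemize}
\end{corollary}

\begin{proof}
We always have $\kappa(G)\ge2$. So (1) and (2) follow from Theorem~\ref{thm:kappa}(2), the inequality $(r-1)(n-2)\ge rn/6$, and the known values of $\DD(G)$. For (3), use Theorem~\ref{thm:kappa}(1) and $\kappa(C_3^r)\le2r+1$.
\end{proof}

We turn to long sets of lengths. The following example is of a standard kind (see \cite[Chapter 4]{GHK}), and we include the computation.

\begin{lemma}\label{lem:progression}
Let $p$ be a prime, $e\in\N$ and $t\in\N_0$. There is some $k\in[0,2t]$ such that $k+\{0,e,\ldots,te\}\in\LL(C_p^{e+1})$.
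\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_{e+1}$ be a basis and $f_0$ its sum. Take $k$ terms $f_0$ and $k(p-1)$ terms $f_i$ for each $i\ge1$. An atom consists either of $p$ terms $f_i$ for one $i\ge1$, or of $j\in[1,p]$ terms $f_0$ and $p-j$ terms $f_i$ for every $i\ge1$. Suppose that a decomposition has $h$ atoms of the second kind. They use $hp-k$ terms $f_i$ for each $i\ge1$ and leave $p(k-h)$. So the length is
\[h+(e+1)(k-h)=k+e(k-h).\]
The possible values of $h$ are exactly those in $[\lceil k/p\rceil,k]$. The function $k\mapsto k-\lceil k/p\rceil$ starts at $0$, grows in steps of at most $1$, and is at least $t$ at $k=2t$. So it equals $t$ for some $k\le2t$.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $N\in\N$, and let $L\subseteq\N_{\ge2}$ be an AAMP with difference and bound at most $N$ such that $\max L\le N\min L$. Let $G$ be a finite abelian group of rank $r$. Suppose that $r\ge135N$ and $G$ is not a $2$-group, or that $r\ge300N^2$.

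Then $L\in\LL(G)$.
\end{theorem}

\begin{proof}
Put $a=\min L$ and $b=\max L$. Let $e\in[2N,3N-1]$ be a multiple of the difference of $L$. There is a set $E$ with $E+e=E$ and
\[E\cap[a+e,b-e]\subseteq L\subseteq E.\]
We first find $t\in\N_0$ and a set $P\subseteq[a,a+4e-1]$ containing $a$ such that
\begin{equation}\label{eq:split}
L=P+\{0,e,\ldots,te\}\qquad\text{and}\qquad a-2t\ge2.
\end{equation}
If $b-a<4e$, take $t=0$ and $P=L$. Otherwise put $t=\lfloor(b-a)/e\rfloor-3$, so that $a+3e\le b-te<a+4e$, and let
\[P=\bigl(L\cap[a,a+e-1]\bigr)\cup\bigl((L-te)\cap[a+e,b-te]\bigr).\]
Both sides of the equation in \eqref{eq:split} are subsets of $E\cap[a,b]$. By the definition of $P$, they agree below $a+e$ and above $b-e$. The set $P$ contains all elements of $E$ in the interval $[a+e,b-te-e]$. This interval has more than $e$ elements, so its translates by $0,e,\ldots,te$ cover $[a+e,b-e]$. Hence both sides contain $E\cap[a+e,b-e]$, and they are equal. Moreover, $t\le b/e-3\le a/2-3$. This proves \eqref{eq:split}.

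For some prime $p$, the group $G$ contains $C_p^r=G_1\oplus C_p^{r-3N}$ with $G_1=C_p^{3N}$. As $e+1\le3N$, Lemma~\ref{lem:progression} provides $k\le2t$ with
\[L_1=k+\{0,e,\ldots,te\}\in\LL(G_1).\]
The set $L_2=P-a+2$ is contained in $[2,12N]$. We choose a subgroup $G_2$ of $G$ with $G_1\cap G_2=0$ and $L_2\in\LL(G_2)$.

\textbf{Case 1.} $G$ is not a $2$-group. If $p$ is odd, let $G_2=C_p^{r-3N}$. If $p=2$, let $G_2$ be the sum of $C_2^{r-3N}$ and a subgroup of odd prime order. Then $G_2$ is not a $2$-group and has order at least $2^{132N}$, so Theorem~\ref{thm:kappa}(1) applies.

\textbf{Case 2.} $G$ is a $2$-group. Let $G_2=C_2^{r-3N}$. Since $r-3N\ge2(12N)^2$, Proposition~\ref{prop:binary}(1) applies.

By \eqref{eq:split}, we have $L=(a-2-k)+L_1+L_2$ and $a-2-k\ge0$. So \eqref{eq:sum} gives $L\in\LL(G)$.
\end{proof}

\begin{remark}
Each of the three parameters alone forces the rank to grow linearly. The set $\{N,2N\}$ has elasticity $2$. It is an AAMP with difference $N$ and bound $0$, and also one with difference $1$ and bound $N$. The interval $[2,2N]$ has difference $1$, bound $0$ and elasticity $N$. Neither set belongs to $\LL(C_3^r)$ if $\DD(C_3^r)=2r+1<N$.
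\end{remark}

\begin{corollary}\label{cor:systems}
For a collection $\LL$ of finite non-empty subsets of $\N_{\ge2}$, the following are equivalent:
\begin{itemize}
\item[(a)] $\LL\subseteq\LL(G)$ for some finite abelian group $G$.
\item[(b)] There is an $N$ such that every member of $\LL$ is an AAMP with difference, bound and elasticity at most $N$.
\item[(c)] $\LL\subseteq\LL(G)$ for every finite abelian group $G$ of sufficiently large rank.
\end{itemize}
In particular, for every finite abelian group $G_0$ we have $\LL(G_0)\subseteq\LL(G)$ for all finite abelian groups $G$ of sufficiently large rank.
\end{corollary}

\begin{proof}
The Structure Theorem and \eqref{eq:elasticity} show that (a) implies (b). Theorem~\ref{thm:converse} shows that (b) implies (c), and (c) clearly implies (a). The only members of $\LL(G_0)$ not contained in $\N_{\ge2}$ are $\{0\}$ and $\{1\}$, and these belong to every $\LL(G)$.
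\end{proof}

By genus theory, the class group of a quadratic field with $s$ ramified primes has rank at least $s-2$. This gives the statement on quadratic fields in the introduction.

Our bounds for $\kappa$ leave a gap for groups with one dominant cyclic factor that are far from cyclic, and for $2$-groups $G$ with small $2G$. For $3\le m\mid n$ they give $m+\sqrt n\ll\kappa(C_m\oplus C_n)\ll\sqrt{mn}$, and for elementary $2$-groups they give $\sqrt r\ll\kappa(C_2^r)\le r+1$. We therefore close with the following

\begin{problem}\label{problem}
Determine the orders of magnitude of $\kappa(C_m\oplus C_n)$ and of $\kappa(C_2^r)$.
\end{problem}

\end{document}
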